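\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\CK}{\mathcal K}
\newcommand{\CI}{\mathcal I}
\newcommand{\CB}{\mathcal B}
\newcommand{\CV}{\mathcal V}

\begin{document}

\title[Time-periodic wall temperature: a short proof]{A short proof of existence and stability for the Boltzmann equation with time-periodic wall temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
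We consider the cutoff Boltzmann equation in a bounded domain whose wall reflects diffusely at a time-periodic temperature close to a constant. Duan, Wang and Zhang proved, for hard and soft potentials, that there is a nonnegative solution with the same period and that it is stable. We give a short self-contained proof of both results. Collisions and wall reflections are combined into one operator $A$, acting on bounded functions defined for all times, and $I-A$ is inverted by means of a compactness lemma and a Liouville theorem. Non-negativity is proved directly. The constants do not depend on the period, and perturbations decay exponentially for soft potentials as well.
\end{abstract}

\subjclass[2020]{35Q20, 35B10, 35B35}
\keywords{Boltzmann equation, diffuse reflection, time-periodic solutions, non-negativity, exponential stability}
\maketitle
\tableofcontents

\section{Introduction}

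Consider a dilute gas in a fixed container whose wall is heated and cooled periodically. One expects the gas to settle into a motion with the period of the wall. Duan, Wang and Zhang \cite{DWZ} proved this for wall temperatures near a constant. Our purpose is to give a simpler proof of their result.

The container is a bounded connected open set $\Omega=\{\xi<0\}\subset\R^3$, where $\xi$ is smooth and $\nabla\xi\neq0$ on $\{\xi=0\}$. Its outward normal is $n=\nabla\xi/|\nabla\xi|$. The particle density $F(t,x,v)$ obeys
\begin{equation}\label{eq}
\pa_tF+v\cdot\nabla_xF=Q(F,F),\qquad x\in\Omega,\ v\in\R^3,
\end{equation}
where
\[
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B\,[G(u')F(v')-G(u)F(v)]\dd\omega\dd u,
\]
$v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u+v-v'$. With $\phi$ the angle between $v-u$ and $\omega$, we assume
\[
B=|v-u|^\gamma b(\phi),\qquad -3<\gamma\le1,\qquad 0\le b(\phi)\le C|\cos\phi|,
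\]
and that $b$ is not zero almost everywhere. Let $\gamma_+$, $\gamma_-$ and $\gamma_0$ be the parts of $\pa\Omega\times\R^3$ on which $v\cdot n(x)$ is positive, negative and zero. Diffuse reflection at the temperature $\theta(t,x)$ means that
\begin{equation}\label{bc}
F|_{\gamma_-}=\mu_{\theta(t,x)}(v)\int_{u\cdot n>0}F(t,x,u)\,u\cdot n\dd u,
\qquad \mu_\theta(v)=\frac{1}{2\pi\theta^2}e^{-\frac{|v|^2}{2\theta}}.
\end{equation}
Each $\mu_\theta$ has unit flux: $\int_{v\cdot n>0}\mu_\theta\, v\cdot n\dd v=1$.

If $\theta\equiv1$, then $\mu:=\mu_1$ is a solution. Its stability was proved by Guo \cite{Guo} for hard potentials and by Liu and Yang \cite{LY} for soft ones. If $\theta=\bar\theta(x)$ is close to $1$, there is a steady solution near $\mu$. This goes back to Guiraud \cite{Gui} for convex domains. General domains, stability and non-negativity were treated in \cite{EGKM} for hard potentials and in \cite{DHWZ} for soft ones.

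To state the results, put
\[
w(v)=\jv^\beta e^{q|v|^2},\qquad \jv=(1+|v|^2)^{1/2},\qquad D=(\bar\Omega\times\R^3)\setminus\gamma_0 .
\]
Let $F^*$ be the steady solution for $\bar\theta$ which has the same mass as $\mu$ and satisfies $w|F^*-\mu|\le C\sm\,\sup|\bar\theta-1|$. Its existence and uniqueness will come out of our proof. Solutions are understood in the mild sense, that is, the equation is integrated along almost every characteristic. The main theorem is the following form of \cite[Theorem 1.1]{DWZ}.

\begin{theorem}\label{thm1}
Let $-3<\gamma\le1$, $0\le q<\frac14$ and $\beta>2$. There are $\delta,C>0$ with the following property. Suppose that $\theta$ has period $T>0$ in time and that
\[
\delta_1:=\sup_t\|\theta(t)-\bar\theta\|_{L^\infty(\pa\Omega)}\le\delta,\qquad
\delta_2:=\|\bar\theta-1\|_{L^\infty(\pa\Omega)}\le\delta .
\]
Then \eqref{eq}, \eqref{bc} has exactly one $T$-periodic solution $F^{per}=F^*+\sm f^{per}$ such that, for all $t\in\R$,
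\begin{gather}
\int_\Omega\int_{\R^3}f^{per}(t)\sm\dd v\dd x=0,\label{mass}\\
\|wf^{per}(t)\|_{L^\infty(\Omega\times\R^3)}+\|wf^{per}(t)\|_{L^\infty(\pa\Omega\times\R^3)}\le C\delta_1.\label{est}
\end{gather}
This solution is nonnegative. If $\Omega$ is convex and $\theta$ is continuous, then $F^{per}$ is continuous on $\R\times D$.
\end{theorem}

The solution $F^{per}$ depends only on $\theta$. The same linear theory gives its stability, which is \cite[Theorem 1.2]{DWZ}.

\begin{theorem}\label{thm2}
Let $\gamma,q,\beta$ be as above. There are $\delta',\ep_0,\lambda,C>0$ with the following property. Let $\theta$ be time-periodic with $|\theta-1|\le\delta'$, and let $F_0=F^{per}(0)+\sm f_0\ge0$ satisfy
\[
\int_\Omega\int_{\R^3}f_0\sm\dd v\dd x=0,\qquad \|wf_0\|_{L^\infty}\le\ep_0 .
\]
Then \eqref{eq}, \eqref{bc} has exactly one solution $F=F^{per}+\sm f$ on $t\ge0$ with initial datum $F_0$ such that $\int_\Omega\int_{\R^3}f(t)\sm\dd v\dd x=0$ and
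\begin{equation}\label{decay}
\|wf(t)\|_{L^\infty(\Omega\times\R^3)}+\|wf(t)\|_{L^\infty(\pa\Omega\times\R^3)}\le Ce^{-\lambda t}\|wf_0\|_{L^\infty}.
\end{equation}
This solution is nonnegative. If $\Omega$ is convex, $\theta$ is continuous, and $F_0$ is continuous on $D$ and satisfies \eqref{bc} at $t=0$, then $F$ is continuous on $[0,\infty)\times D$.
\end{theorem}

\begin{remark}
These statements contain those of \cite{DWZ}. There $q<\frac18$ and $\beta>\max\{3,3-\gamma\}$, stability requires $q>0$, and the rate for $\gamma<0$ is $\exp(-ct^{2/(2+|\gamma|)})$. Our constants are independent of $T$. They come from a compactness argument, however, and are not explicit.
\end{remark}

Time-periodic solutions in the whole space were studied in \cite{U,DUYZ}. The recent papers \cite{DN,LLZZ} obtain them from the stability theory of the Cauchy problem. In a bounded domain that route would rest on the $L^2$--$L^\infty$ decay theory of \cite{Guo,EGKM,DHWZ}. The proof in \cite{DWZ} instead rebuilds the $L^2$--$L^\infty$ estimates for periodic functions. It uses stochastic cycles with many reflections, a trace lemma, the macroscopic estimate of \cite{EGKM} and a four-stage approximation, and it deduces non-negativity from stability. Chang and Zhong \cite{CZ}, in their work on Couette flow, recently replaced the cycles by a contraction estimate for the wall flux. They keep the macroscopic estimate, the penalization and the passage from stability to non-negativity.

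Our proof needs no cycles, trace lemma, macroscopic estimate or approximating sequence of boundary problems. We follow a particle back over one free flight and treat a reflection as one more collision. The linear problem becomes $(I-A)f=h$ in a space of bounded functions on the whole time axis. If $I-A$ were not bounded below, time translation and compactness would produce a nonzero bounded solution of $f=Af$, and the energy inequality excludes this. The nonlinear problem is then a contraction, and periodicity follows from uniqueness. Finally, a solution close to $\mu$ can be negative only at large velocities. The gain term is small on functions supported there, which forces the negative part to vanish.

Several ideas are borrowed. The work closest in method is that of Chen, Hsia and Kawagoe \cite{CHK}. They solve the steady inflow problem for hard potentials in convex domains through compactness of an iterate and injectivity, and they use the same interior norm for sources as we do. Their compactness comes from H\"older estimates, while ours needs only absolute continuity of a kernel. Iterating Duhamel's formula to gain compactness is due to Vidav \cite{V}. The substitution $y=x-sv$ and the bound on short flights in Lemma \ref{lem.av} are as in \cite{Guo}, where $L^2$ decay is also proved by contradiction. Continuation in a parameter is used in \cite{DHWZ,DWZ}. Testing invertibility on limits of translates is the method of limit operators \cite{CL}. That fast particles leave a bounded domain quickly, which compensates for a soft potential, was used in \cite{DHWZ}; Deng and Duan \cite{DD} turned this effect into exponential decay for inflow data. Arkeryd and Nouri \cite{AN} proved positivity of steady flows by estimating the negative part in a modified equation.

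Section 2 contains elementary estimates for collisions and free flight. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4.

\medskip
\noindent{\it Notations.} Constants $C$ depend only on $\Omega$, $B$, $q$ and $\beta$. Functions are Borel and defined everywhere. For the data we choose representatives which satisfy the assumed inequalities at every point. Let $X$ be the Banach space of functions on $\R\times\bar\Omega\times\R^3$ with
\[
\|f\|:=\sup w|f|<\infty .
\]
This norm includes the boundary values, and we also use it for functions of $v$ alone. For source terms we use
\[
\|g\|_*:=\sup_{\R\times\Omega\times\R^3}\jv^{-1}w|g|+\sup_{\R\times\pa\Omega\times\R^3}w|g| .
\]
Let $m$ be the sum of Lebesgue measure on $\Omega$ and surface measure on $\pa\Omega$. A function is \emph{null} if it vanishes almost everywhere for ${\rm d}t\dd m\dd v$.

\section{Preliminaries}

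Write $\Gamma=\Gamma^+-\Gamma^-$, where
\begin{align*}
\Gamma^+(f,g)&=\iint B\sqrt{\mu(u)}f(u')g(v')\dd\omega\dd u,\\
\Gamma^-(f,g)&=\iint B\sqrt{\mu(u)}f(u)g(v)\dd\omega\dd u .
\end{align*}
Then $Q(F,F)=\sm\,(-Lf+\Gamma(f,f))$ for $F=\mu+\sm f$. Here $L=\nu-K$, $\nu=\iint B\mu(u)\dd\omega\dd u$ and
\[
K=K_2-K_1,\qquad K_1f=\Gamma^-(f,\sm),\qquad K_2f=\Gamma^+(f,\sm)+\Gamma^+(\sm,f).
\]
We quote only the following classical facts; see \cite{Gl,Guo03}. The function $\nu$ is continuous and comparable to $\jv^\gamma$. If $f=f(v)$ and $\|f\|<\infty$, then
\begin{equation}\label{H}
\int\sm\,Lf\dd v=\int\sm\,\Gamma(f,f)\dd v=0,\qquad \int fLf\dd v\ge0 .
\end{equation}
The last integral vanishes only if $f/\sm$ is a.e.\ a linear combination of $1$, $v_i$ and $|v|^2$, and then $Lf=0$ a.e.\footnote{This does not require $b>0$ everywhere. If the integral vanishes, every mollification $\varphi$ of $f/\sm$ satisfies $\varphi(v)+\varphi(v+z+\zeta)=\varphi(v+z)+\varphi(v+\zeta)$ for all $z\perp\zeta$ with some fixed ratio $|z|/|\zeta|\in(0,\infty)$. Shrinking the rectangle shows that the Hessian of $\varphi$ is everywhere a multiple of the identity, and such a Hessian is constant.} The condition $\beta>2$ serves to make $\jv w^{-2}$ integrable.

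The first lemma is a crude form of Grad's estimates \cite{Gr}.

\begin{lemma}\label{lem.K}
We have
\begin{equation}\label{Gam}
w|\Gamma^\pm(f,g)|\le C\jv\|f\|\|g\|.
\end{equation}
For every $\ep>0$ there is $N_\ep$ such that
\begin{equation}\label{K}
w\,(K_1+K_2)|f|\le\ep\jv\|f\|+N_\ep\int_{|u|\le N_\ep}|f(u)|\dd u .
\end{equation}
\end{lemma}

\begin{proof}
Conservation of energy gives $w(v)\le w(u')w(v')$. Together with
\begin{equation}\label{loss}
\iint B\sqrt{\mu(u)}\dd\omega\dd u\le C\nu(v)\le C\jv,
\end{equation}
this proves \eqref{Gam}. Next we show that, for some $\kappa\in L^1(\R^3)$,
\begin{equation}\label{conv}
w(v)\,(K_1+K_2)|f|(v)\le\int\kappa(z)\,(w|f|)(v+z)\dd z .
\end{equation}
For $K_1$ the kernel $C|z|^\gamma e^{-c|z|^2}$ will do, since $q<\frac14$. In $K_2$ we replace $b$ by $C|\cos\phi|$. Under $|\cos\phi|\dd\omega$ the point $v'$ is uniformly distributed on the sphere with diameter $[v,u]$, and $u'$ is its antipode. So the two terms of $K_2$ become equal. Put $z=v'-v$ and $\zeta=u'-v\in z^\perp$. Then
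\[
{\rm d}\omega\dd u=2|z|^{-2}\dd\zeta\dd z,\qquad
|v-u|^\gamma|\cos\phi|=|z||z+\zeta|^{\gamma-1}\le|z|\,(|z||\zeta|)^{\frac{\gamma-1}2}.
\]
Let $a=v\cdot z/|z|$ and $a'=a+|z|$, and let $v^\perp$ be the projection of $v$ on $z^\perp$. Then
\[
\sqrt{\mu(u)\mu(u')}=Ce^{-\frac14(a^2+a'^2)-\frac12|v^\perp+\zeta|^2},\qquad
\frac{w(v)}{w(v+z)}\le C\langle z\rangle^\beta e^{q(a^2-a'^2)} .
\]
The integral over $\zeta\in z^\perp$ is bounded uniformly, because $-2<\frac{\gamma-1}2\le0$. Since $a^2+a'^2\ge\frac12|z|^2$, we obtain for $K_2$ the integrable kernel $C|z|^{(\gamma-3)/2}e^{-c|z|^2}$. This proves \eqref{conv}.

If $\ep\jv\ge\|\kappa\|_{L^1}$, then \eqref{K} follows at once. The other $v$ form a bounded set. For them, write $\kappa$ as a bounded function of compact support plus a function of $L^1$ norm at most $\ep$.
\end{proof}

We turn to free flight. For $(x,v)\in\bar\Omega\times\R^3$ let
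\[
\tb=\inf\{s>0:x-sv\notin\Omega\},\qquad \xb=x-\tb v\in\pa\Omega .
\]
If $x\in\Omega$ and $v=0$, then $\tb=\infty$, and terms containing $\xb$ are omitted. There is $\nu_0>0$ with $\frac12\nu(v)+|v|\ge\nu_0\jv$, and $|v|s\le\operatorname{diam}\Omega$ for $s\le\tb$. Hence
\begin{equation}\label{damp}
e^{-\nu(v)s/2}\le Ce^{-\nu_0\jv s}\qquad\text{for }0\le s\le\tb .
\end{equation}
Because of this inequality we never have to distinguish hard and soft potentials. Define
\[
Sg(t,x,v)=e^{-\nu\tb}g(t-\tb,\xb,v)+\int_0^{\tb}e^{-\nu s}g(t-s,x-sv,v)\dd s .
\]
Thus $f=Sg$ is the mild solution of $(\pa_t+v\cdot\nabla_x+\nu)f=g$ in $\Omega$ with $f=g$ on $\gamma_-$. The one function $g$ carries both the interior source and the incoming data. By \eqref{damp},
\begin{equation}\label{S}
\|Sg\|\le C\|g\|_* .
\end{equation}

Fix $v\neq0$. By Sard's theorem, almost every line parallel to $v$ is transversal to $\pa\Omega$, and so meets $\bar\Omega$ in finitely many chords. Along the corresponding characteristics $f=Sg$ is Lipschitz up to the end points. Fubini's theorem therefore gives three standard facts. First, $S$ preserves null functions. Second, $Sg$ is null if it vanishes a.e.\ in the interior. Third, for $k=1,2$ we have Green's formula
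\begin{equation}\label{Green}
\frac{\rm d}{{\rm d}t}\int_\Omega f^k\dd x+\int_{\pa\Omega}f^k\,v\cdot n\dd m=k\int_\Omega f^{k-1}(g-\nu f)\dd x,
\end{equation}
integrated between any two times.

\begin{lemma}\label{lem.c}
Let $\Omega$ be convex. Then $\tb:D\to[0,\infty]$ is continuous, and $(\xb,v)\in\gamma_-$ for $(x,v)\in D$, $v\ne0$. If $\|g\|_*<\infty$ and the restrictions of $g$ to $\R\times\Omega\times\R^3$ and $\R\times\gamma_-$ are continuous, then $Sg$ is continuous on $\R\times D$.
\end{lemma}

\begin{proof}
For $(x,v)\in D$ with $v\ne0$, the line $x+\R v$ meets $\Omega$. By convexity it enters $\Omega$ once, and transversally, so the implicit function theorem applies. Near $v=0$ we use $\tb\ge\operatorname{dist}(x,\pa\Omega)/|v|$. The last assertion follows by dominated convergence.
\end{proof}

The last lemma says that an average over velocities turns a free flight into an average over space and time. Let $\CV(x)=\R^3$ for $x\in\Omega$ and $\CV(x)=\{v:v\cdot n(x)>0\}$ for $x\in\pa\Omega$. Note that $\tb>0$ on $\CV(x)$. Put
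\[
[f](t,x)=\int_{\CV(x)}|f(t,x,v)|\jv\sqrt{\mu(v)}\dd v .
\]
For a bounded function $\psi\ge0$ on $\R\times\bar\Omega$, put
\[
\CI\psi=\int_0^{\tb}e^{-\nu_0s}\psi(t-s,x-sv)\dd s,\qquad
\CB\psi=e^{-\nu_0\tb}\psi(t-\tb,\xb).
\]

\begin{lemma}\label{lem.av}
For $0<\eta<1$ we have, at every $(t,x)\in\R\times\bar\Omega$,
\begin{equation}\label{av}
[\CI\psi]+[\one_{\tb\ge\eta}\CB\psi]\le C\eta\sup\psi+\frac C{\eta^4}\int_{-\infty}^t\int_{\bar\Omega}e^{-\nu_0(t-\tau)}\psi(\tau,y)\dd m(y)\dd\tau .
\end{equation}
If $x\in\pa\Omega$, the factor $\one_{\tb\ge\eta}$ may be omitted.
\end{lemma}

\begin{proof}
The times $s<\eta$ contribute at most $C\eta\sup\psi$ to $[\CI\psi]$. For $s\ge\eta$ we substitute $y=x-sv$, ${\rm d}v=s^{-3}\dd y$.

Each $v$ with $\eta\le\tb<\infty$ is the image of $(\tb,\xb)$ under the map $(s,y)\mapsto(x-y)/s$ on $[\eta,\infty)\times\pa\Omega$. Its Jacobian is $s^{-4}|(x-y)\cdot n(y)|\le C\eta^{-4}$, so the area formula bounds the second term. The map need not be injective, since $\psi\ge0$.

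Finally let $x\in\pa\Omega$ and $v\in\CV(x)$. Taylor's formula and $\xi(x)=\xi(\xb)=0$ give $v\cdot n(x)\le C\tb|v|^2$. Thus $\tb<\eta$ confines $v/|v|$ to a band of area at most $C\eta|v|$ on the sphere, and $[\one_{\tb<\eta}]\le C\eta$.
\end{proof}

\section{Existence of time-periodic solutions}

\subsection{Linear problem}
The outgoing flux and the mass of $\sm f$ are
\[
Jf(t,x)=\int_{v\cdot n>0}f\sm\;v\cdot n\dd v,\qquad Mf(t)=\int_\Omega\int_{\R^3}f\sm\dd v\dd x .
\]
We combine collisions and reflections by setting
\[
\CK f=\begin{cases}Kf-\sm\,Mf,&x\in\Omega,\\ \sm\,Jf,&x\in\pa\Omega,\end{cases}
\qquad\qquad A=S\CK .
\]
By \eqref{K} we have $\|\CK f\|_*\le C\|f\|$, so $A$ is bounded on $X$. It commutes with time translations and preserves null functions. By dominated convergence, it also preserves pointwise convergence of bounded sequences in $X$. The equation $(I-A)f=Sg$ is the mild form of
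\[
\pa_tf+v\cdot\nabla_xf+Lf+\sm\,Mf=g,\qquad f|_{\gamma_-}=\sm\,Jf+g .
\]
The term $\sm\,Mf$ removes the stationary solution $\sm$. It will vanish for the solutions of the nonlinear problem.

\begin{proposition}\label{prop}
The operator $I-A$ has a bounded inverse $R$ on $X$. Every closed subspace invariant under $A$ is invariant under $R$.
\end{proposition}

The proof rests on the two lemmas below.

\subsection{Compactness}
We write $\rightrightarrows$ for convergence which is uniform in all variables as long as $t$ stays in a bounded set.

\begin{lemma}\label{lem.comp}
Let $0\le\sigma\le1$, and let $f_j$ be a bounded sequence in $X$ with $\|f_j-\sigma Af_j\|\to0$. Then $wf_j\rightrightarrows wf$ along a subsequence, where $f\in X$ and $f=\sigma Af$.
\end{lemma}

\begin{proof}
For $f\in X$ let $\psi_f=[f]$ on $\pa\Omega$ and $\psi_f=[f]+\int_\Omega[f]\dd x$ in $\Omega$. Then $w|\CK f|\le C\psi_f$ on $\pa\Omega$, and \eqref{K} gives $w|\CK f|\le\ep\jv\|f\|+C_\ep\psi_f$ in $\Omega$. By \eqref{damp}, for every $\ep>0$,
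\begin{equation}\label{key}
w|Af|\le C\ep\|f\|+C_\ep(\CI\psi_f+\CB\psi_f).
\end{equation}

\noindent\underline{Step 1.} \emph{Pointwise convergence.} We first observe that
\begin{equation}\label{null}
\text{if $f$ is null, then $A^2f=0$ at every point.}
\end{equation}
Indeed, $\psi_f=0$ a.e., so letting $\eta\to0$ in \eqref{av} gives $[\CI\psi_f]=[\CB\psi_f]=0$ everywhere. By \eqref{key} with $\ep\to0$, $[Af]=0$ everywhere. Hence $\psi_{Af}=0$, and \eqref{key} applied to $Af$ gives \eqref{null}.

Fix $(t,x,v)$. The linear functional $wf\mapsto A^2f(t,x,v)$ respects bounded pointwise convergence, so it is given by a finite signed measure. By \eqref{null} and the Radon--Nikodym theorem, this measure has a density in $L^1({\rm d}t\dd m\dd v)$. Choose a subsequence along which $wf_j$ converges weakly-$*$ in $L^\infty({\rm d}t\dd m\dd v)$. Then $A^2f_j$ converges at every point. Since $\|f_j-\sigma^2A^2f_j\|\to0$, so does $f_j$. The limit $f$ belongs to $X$ and satisfies $f=\sigma Af$.

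\smallskip
\noindent\underline{Step 2.} \emph{Uniform convergence.} After subtracting $f$ we may assume that $f=0$. Then $\psi_j:=\psi_{f_j}$ tends to zero pointwise and boundedly, and
\begin{equation}\label{keyj}
w|f_j|\le\|f_j-\sigma Af_j\|+C\ep\|f_j\|+C_\ep(\CI\psi_j+\CB\psi_j)
\end{equation}
for every $\ep>0$. By dominated convergence, the double integral in \eqref{av} with $\psi=\psi_j$ tends to zero uniformly for bounded $t$. As $\eta$ is arbitrary, Lemma \ref{lem.av} gives
\[
[\CI\psi_j]\rightrightarrows0\ \text{ on }\R\times\bar\Omega,\qquad
[\CB\psi_j]\rightrightarrows0\ \text{ on }\R\times\pa\Omega .
\]
Averaging \eqref{keyj} at boundary points shows that $\psi_j\rightrightarrows0$ on $\R\times\pa\Omega$. Hence $\CB\psi_j\rightrightarrows0$ everywhere, since the factor $e^{-\nu_0\tb}$ controls long flights. Averaging \eqref{keyj} at interior points now shows that $[f_j]\rightrightarrows0$, and so $\psi_j\rightrightarrows0$, on $\R\times\Omega$. Hence $\CI\psi_j\rightrightarrows0$ as well, and \eqref{keyj} gives $wf_j\rightrightarrows0$.
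\end{proof}

\subsection{A Liouville theorem}

\begin{lemma}\label{lem.L}
If $0\le\sigma\le1$, $f\in X$ and $f=\sigma Af$, then $f=0$.
\end{lemma}

\begin{proof}
Let $E(t)=\iint f^2\dd v\dd x$. At a boundary point, the Cauchy--Schwarz inequality gives
\[
\int_{v\cdot n<0}f^2|v\cdot n|\dd v=\sigma^2(Jf)^2\le\int_{v\cdot n>0}f^2\,v\cdot n\dd v .
\]
So \eqref{Green} with $k=2$ yields
\begin{equation}\label{energy}
\tfrac12E'+(1-\sigma)\iint\nu f^2\dd v\dd x+\sigma\iint fLf\dd v\dd x+\sigma(Mf)^2\le0 .
\end{equation}
In particular, the bounded function $E$ is nonincreasing.

Suppose first that $E$ is constant. We claim that $E=0$. For $\sigma<1$ this is clear from \eqref{energy}. For $\sigma=1$ we find that $Mf=0$ and $Lf=0$ a.e., and that $f/\sm$ is a polynomial in $v$ for a.e.\ $(t,x)\in\R\times\Omega$. So $f$ is constant along almost every characteristic, and
\[
f(t,x,v)/\sqrt{\mu(v)}=Jf(t-\tb,\xb)\qquad\text{a.e.}
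\]
The right side is bounded, and a bounded polynomial is constant. Thus $f=a(t,x)\sm$ a.e., and $\pa_ta+v\cdot\nabla_xa=0$ in distributions for a.e.\ $v$. As $\Omega$ is connected, $a$ is constant. Now $Mf=0$ gives $a=0$, which proves the claim.

In general we argue as in LaSalle's invariance principle. By Lemma \ref{lem.comp}, a subsequence of the translates $f(\cdot-j)$ converges to a solution of the same equation. Its energy is the constant $E(-\infty)$, by dominated convergence. Hence $E(-\infty)=0$, and $E=0$ by monotonicity. So $f=S(\sigma\CK f)$ vanishes a.e.\ in the interior, and is therefore null. By \eqref{null}, $f=\sigma^2A^2f=0$ everywhere.
\end{proof}

\subsection{Solution of the linear problem}

\begin{proof}[Proof of Proposition \ref{prop}]
We claim that
\begin{equation}\label{apriori}
\|f\|\le C\|f-\sigma Af\|\qquad\text{for all }f\in X,\ 0\le\sigma\le1 .
\end{equation}
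Otherwise there are $\sigma_j\to\sigma$ and $f_j$ with $\|f_j\|=1$ and $\|f_j-\sigma_jAf_j\|\to0$. Then also $\|f_j-\sigma Af_j\|\to0$. After translating each $f_j$ in time, we have $\sup_{x,v}w|f_j(0,x,v)|\ge\frac12$. Lemma \ref{lem.comp} now produces a nonzero solution of $f=\sigma Af$, contrary to Lemma \ref{lem.L}.

If $R_\sigma=(I-\sigma A)^{-1}$ exists, its norm is at most $C$ by \eqref{apriori}. Then
\[
R_{\sigma+s}=\sum_{k\ge0}(sR_\sigma A)^kR_\sigma
\]
exists for $0\le s\le s_0$, where $s_0>0$ does not depend on $\sigma$. Starting from $R_0=I$, we reach $R=R_1$ in finitely many steps. Each step preserves the closed invariant subspaces of $A$.
\end{proof}

\subsection{Non-negativity}

\begin{lemma}\label{lem.pos}
There is $r_0>0$ with the following property. Let $F=\mu+\sm f$, with $w|f|\le r_0$, satisfy the mild form of \eqref{eq}, \eqref{bc} at every point, either for all $t\in\R$, or for $t\ge0$ with a nonnegative initial datum. Then $F\ge0$.
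\end{lemma}

\begin{proof}
For small $r_0$, the value $\mu_\theta(1+Jf)$ emitted by the wall is nonnegative, and $\nu_F:=\iint BF(u)\dd\omega\dd u\ge\nu/2$ by \eqref{loss}. Let $F_\pm$ be the positive and negative parts of $F$, and let $g=F_-/\sm$. In the second case set $g=0$ for $t<0$. Then $0\le g\le|f|$ and $F_+\le\mu+\sm|f|$. In the gain term we drop the products $F_+F_+$ and $F_-F_-$, and get
\begin{gather*}
(\pa_t+v\cdot\nabla_x+\nu_F)F\ge-\sm\,H,\\
H:=K_2g+\Gamma^+(|f|,g)+\Gamma^+(g,|f|)\ge0 .
\end{gather*}
Integrate this along a characteristic. Its starting value is nonnegative or, if it is infinitely long, is damped to zero. Hence
\[
g(t,x,v)\le\int_0^{\tb}e^{-\nu s/2}H(t-s,x-sv,v)\dd s .
\]
Given $\ep>0$, take $r_0\le\min_{|u|\le N_\ep}w(u)\sqrt{\mu(u)}$. Then $g$ vanishes for $|u|\le N_\ep$, so Lemma \ref{lem.K} gives $wH\le(\ep+Cr_0)\jv\|g\|$. By \eqref{damp}, $\|g\|\le C(\ep+r_0)\|g\|$. Choosing first $\ep$ and then $r_0$ small, we conclude that $g=0$.
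\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Define
\[
N_\theta f=\begin{cases}\Gamma(f,f),&x\in\Omega,\\ \mu^{-1/2}(\mu_\theta-\mu)(1+Jf),&x\in\pa\Omega .\end{cases}
\]
If $Mf=0$, the mild form of \eqref{eq}, \eqref{bc} for $F=\mu+\sm f$ is
\begin{equation}\label{fix}
f=S(\CK f+N_\theta f),\qquad\text{that is,}\qquad f=\Phi_\theta f:=RSN_\theta f .
\end{equation}
Conversely, let $f\in X$ solve \eqref{fix}. Since $\mu_\theta$ and $\mu$ both have unit flux, the net flux of $\sm f$ vanishes at each point of the wall. So \eqref{Green} with $k=1$ and \eqref{H} give
\begin{equation}\label{ode}
(Mf)'=-c_0\,Mf,\qquad c_0=\iint\mu\dd v\dd x>0 .
\end{equation}
As $Mf$ is bounded on $\R$, it vanishes. It therefore suffices to solve \eqref{fix}.

\smallskip
\noindent\emph{Existence.} Since $q<\frac14$, we have $w|\pa_\theta\mu_\theta|\le C\sm$ for $\theta$ near $1$. Together with \eqref{Gam}, this gives, for temperatures near $1$,
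\begin{align}
\|N_\theta f-N_\theta g\|_*&\le C(\sup|\theta-1|+\|f\|+\|g\|)\|f-g\|,\notag\\
\|N_\theta f-N_{\bar\theta}f\|_*&\le C(1+\|f\|)\sup|\theta-\bar\theta| .\label{lipth}
\end{align}
By Proposition \ref{prop} and \eqref{S}, there is $C_0$ with $\|RSg\|\le C_0\|g\|_*$. Fix $r\le r_0$ and then $\delta$ so small that, whenever $|\theta-1|\le2\delta$ and $\|f\|,\|g\|\le r$,
\begin{equation}\label{lip}
C_0\|N_\theta f-N_\theta g\|_*\le\tfrac12\|f-g\|,\qquad C_0\|N_\theta0\|_*\le\tfrac r2 .
\end{equation}
Then $\Phi_\theta$ is a contraction of the ball $\|f\|\le r$ in $X$. Let $f_\theta$ be its fixed point. By Lemma \ref{lem.pos}, $\mu+\sm f_\theta\ge0$.

The fixed point is unique, so every time translation that preserves $\theta$ preserves $f_\theta$. Thus $F^{per}:=\mu+\sm f_\theta$ has period $T$, and $F^*:=\mu+\sm f_{\bar\theta}$ is steady. From \eqref{lipth} and \eqref{lip},
\[
\|f_\theta-f_{\bar\theta}\|\le\tfrac12\|f_\theta-f_{\bar\theta}\|+C\delta_1 .
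\]
So $f^{per}=f_\theta-f_{\bar\theta}$ satisfies \eqref{mass} and \eqref{est}. The same comparison with the constant temperature $1$, whose fixed point is $0$, gives $\|f_{\bar\theta}\|\le C\delta_2$ and $\|f_\theta\|\le C\sup|\theta-1|$.

\smallskip
\noindent\emph{Uniqueness.} Let $\mu+\sm f$ be another solution as in the theorem. If $\delta$ is small, then $\|f\|\le r$ after a change on a null set, and $f-Af-SN_\theta f$ is null. The null functions form a closed subspace invariant under $A$, hence under $R$. So $f=\Phi_\theta f$ a.e. The map $N_\theta$ respects equality a.e., because $(v,u)\mapsto(v',u')$ preserves measure. Hence so does $\Phi_\theta$, and $f=\lim_j\Phi_\theta^jf=f_\theta$ a.e. Applied to $\bar\theta$, this argument proves the uniqueness of $F^*$ and identifies it with the steady solution of \cite{EGKM,DHWZ}.

\smallskip
\noindent\emph{Continuity.} Let $\Omega$ be convex and $\theta$ continuous. Let $X_c$ be the closed subspace of those $f\in X$ whose restriction to $\R\times D$ is continuous. For $f,g\in X_c$, dominated convergence shows that $Jf$ and $Mf$ are continuous. After the substitution $u=v+z$ it shows the same for $\Gamma^\pm(f,g)$, and hence for $Kf$, in the interior. By Lemma \ref{lem.c}, $A$ and $SN_\theta$ preserve $X_c$. So do $R$ and $\Phi_\theta$, and therefore $f_\theta=\lim_j\Phi_\theta^j0\in X_c$. \qed

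\section{Asymptotic stability}

We extend the perturbation by zero to negative times. Proposition \ref{prop} then applies to the initial-boundary value problem as well.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $X_+$ be the closed subspace of functions in $X$ that vanish for $t<0$. It is invariant under $A$, hence under $R$. Take $\delta'\le\delta$ so small that $\|f_\theta\|\le r/2$, and put
\[
\tilde Nf=N_\theta(f_\theta+f)-N_\theta f_\theta,\qquad
h=\one_{0\le t<\tb}\,e^{-\nu t}f_0(x-tv,v).
\]
By \eqref{damp}, $\|h\|\le\|e^{\nu_0t}h\|\le C\|wf_0\|_{L^\infty}$. For $f\in X_+$ with $Mf=0$, the mild form of the problem is
\begin{equation}\label{ivp}
f=h+SG,\qquad G:=\CK f+\tilde Nf .
\end{equation}
Equivalently, $f=\Psi f:=R(h+S\tilde Nf)$. If $\ep_0$ is small, \eqref{lip} shows that $\Psi$ is a contraction of the ball of radius $r/2$ in $X_+$. Its fixed point $f$ satisfies \eqref{ode} for $t\ge0$, and $Mf(0)=0$. Hence $Mf=0$, and $F=F^{per}+\sm f$ is a solution. It is nonnegative by Lemma \ref{lem.pos}. For small $\ep_0$, every solution satisfying \eqref{decay} lies in the same ball, so uniqueness follows as in Section 3.

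To prove decay, let $0<\lambda\le\nu_0$, $\tau>0$ and $\chi(t)=e^{\lambda\min\{t,\tau\}}$. This weight is bounded, and for $s\ge0$
\[
0\le\chi(t)-\chi(t-s)\le(e^{\lambda s}-1)\chi(t-s)\le\frac\lambda{\nu_0}e^{\nu_0s}\chi(t-s).
\]
The square of \eqref{damp} then gives $\|\chi SG-S(\chi G)\|\le C\lambda\|\chi G\|_*$. The operators $\CK$ and $\tilde N$ act at each time separately. Hence $\|\chi G\|_*\le C\|\chi f\|$, and \eqref{lip} gives $C_0\|\chi\tilde Nf\|_*\le\frac12\|\chi f\|$. Multiplying \eqref{ivp} by $\chi$, we have
\[
(I-A)(\chi f)=\chi h+S(\chi\tilde Nf)+\big(\chi SG-S(\chi G)\big),
\]
and therefore
\[
\|\chi f\|\le C\|wf_0\|_{L^\infty}+\big(\tfrac12+C\lambda\big)\|\chi f\| .
\]
Fix $\lambda$ with $C\lambda\le\frac14$ and let $\tau\to\infty$. This proves \eqref{decay}.

Finally, assume the continuity hypotheses. Let $Y$ be the set of $f\in X_+$ which are continuous on $[0,\infty)\times D$ and equal to $f_0$ on $\{0\}\times D$. It is the translate of $X_+\cap X_c$ by $\one_{t\ge0}f_0$, so it is closed and meets the ball. Let $f\in Y$, and define $G$ as in \eqref{ivp}. On the wall $G=\mu^{-1/2}\mu_\theta Jf$. Since $F_0$ and $F^{per}(0)$ both satisfy \eqref{bc}, we have $G(0)=f_0$ on $\gamma_-$. So the formulas for $h+SG$ in the regions $t<\tb$ and $t\ge\tb$ agree at $t=\tb$. The continuity of $\tb$ and dominated convergence then show that $h+SG\in Y$. By Proposition \ref{prop},
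\[
\Psi f-f=R(h+SG-f)\in X_+\cap X_c .
\]
Thus $\Psi$ preserves $Y$, and its fixed point lies in $Y$.
\end{proof}

\end{document}
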